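\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cavitation for the 3D compressible MHD system]
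{Cavitation and field reversal from small smooth data for the 3D non-resistive
compressible MHD system in a periodic domain}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper studies the viscous compressible magnetohydrodynamic (MHD) equations
without magnetic diffusion on $\T^3$, near a uniform magnetic field. The
corresponding equilibrium on $\T^2$ is stable. On $\T^3$, stability is known under
a Diophantine condition or a reflection symmetry. We show that without these
hypotheses even a uniform lower bound on the density fails. For every background
field with rational direction, and for a Baire-generic background field, there are
mean-zero perturbations, arbitrarily small in any $H^s$, whose solutions remain
smooth until the density is arbitrarily close to zero at some points and the
magnetic field is reversed at others. For rational directions, every planar layer
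with parallel field and the total pressure of the equilibrium can be produced to
any accuracy. The proof constructs a large-amplitude solution in a thin strip and
justifies it by Lagrangian energy estimates that are uniform in the width of the
strip and in a slow time scale.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Main Results}
This paper is concerned with the viscous, non-resistive compressible MHD system on
$\T^3=\R^3/(2\pi\mathbb Z)^3$,
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+\na\cdot(\rho u)=0,\\
\rho u_t+\rho u\cdot\na u-\mu\Delta u-\lambda\na\na\cdot u+\na P(\rho)
   =B\cdot\na B-\frac12\na|B|^2,\\
B_t+u\cdot\na B+B\,\na\cdot u=B\cdot\na u,\qquad \na\cdot B=0,\\
(\rho,u,B)|_{t=0}=(\rho_0,u_0,B_0).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $u$ and the magnetic field $B$.
We assume throughout that
\[
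\mu>0,\quad \mu+\lambda>0,\qquad
P\in C^\infty((0,\infty)),\quad P>0,\quad P'>0,\quad
\lim_{\rho\to\infty}P(\rho)=\infty .
\]
All isothermal and polytropic gases are included. Each $\bar B\in\R^3$ gives an
equilibrium $(1,0,\bar B)$, whose total pressure is
\[
\bar\Pi=P(1)+\tfrac12|\bar B|^2 .
\]

Neither $\rho$ nor $B$ is diffused, and a central question is whether the
background field makes up for this. In two dimensions it does. This was proved by
Wu and Wu \cite{WW} in $\R^2$ (see also \cite{Zhu}) and by Wu and Zhu \cite{WZ} in
$\T^2$. The latter authors expressed the hope that their approach would carry over
to three dimensions. Stability is also known in a slab \cite{TW} and for planar
flows with a vertical field \cite{DWZ}. On $\T^3$ there are two positive results.
Wu and Zhai \cite{WuZhai} proved asymptotic stability under mean-zero perturbations
if
\begin{equation}\label{dio}
|\bar B\cdot k|\ge c|k|^{-r}\quad\text{for all }k\in\mathbb Z^3\setminus\{0\}
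\text{ and some }c>0,\ r>2;
\end{equation}
see \cite{JLX} for lower regularity. Li, Li, Wu and Xu \cite{LLWX} proved stability
for $\bar B=e_3$ in a class of data with a reflection symmetry in $x_3$. These
results follow the incompressible works \cite{CZZ} and \cite{PZZ}, respectively.
Stability near a rational field without symmetry is stated as an open problem in
\cite{LLWX}.

We answer this question in the negative for \eqref{mhd}. The instability is not
confined to derivatives of the solution. The density and the field themselves move
by order one, and the density comes as close to vacuum as we wish.

We write $\av{f}$ for the mean of a periodic function. A field $\bar B$ is called
\emph{rational} if it is a real multiple of an integer vector; $\bar B=0$ is
allowed. Data are called \emph{admissible} if they are $C^\infty$ and
\[
\rho_0>0,\qquad u_0=0,\qquad \na\cdot B_0=0,\qquad
\av{\rho_0}=1,\qquad \av{B_0}=\bar B .
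\]

\begin{theorem}\label{thm1}
There is a dense $G_\delta$ set $\mathcal G\subset\R^3$, containing every rational
field, with the following property. Let $\bar B\in\mathcal G$, $s\ge0$ and
$\delta>0$. Then there are admissible data with
\begin{equation}\label{small}
\|\rho_0-1\|_{H^s}+\|B_0-\bar B\|_{H^s}<\delta
\end{equation}
and a time $T>0$ such that the solution of \eqref{mhd} is smooth on
$[0,T]\times\T^3$, and every open ball of radius $\delta$ contains points $x,x'$
with
\begin{equation}\label{cav}
\rho(T,x)<\delta,\qquad |B(T,x')+\bar B|<\delta .
\end{equation}
Moreover,
\begin{equation}\label{quiet}
|u|+\big|P(\rho)+\tfrac12|B|^2-\bar\Pi\big|<\delta
\qquad\text{on }[0,T]\times\T^3 .
\end{equation}
\end{theorem}

For rational fields we prove more. Any planar layer with parallel field that is
compatible with the total pressure $\bar\Pi$ can be reached.

\begin{theorem}\label{thm2}
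Let $\bar B=\bar He$, where $\bar H\in\R$ and $e$ is a unit vector parallel to a
nonzero integer vector. Let $\rho_*>0$ and $H_*$ be smooth functions on $[0,1]$
such that
\[
P(\rho_*)+\tfrac12H_*^2=\bar\Pi .
\]
For every $s\ge0$ and $\delta>0$ there are admissible data satisfying
\eqref{small}, a time $T>0$ and a vector $\xi\perp e$ with $0<|\xi|<\delta$ for
which the following holds. The solution is smooth on $[0,T]\times\T^3$, it
satisfies \eqref{quiet}, and every open ball of radius $\delta$ contains a point
$x_0$ with
\begin{equation}\label{profile}
|\rho(T,x_0+\sigma\xi)-\rho_*(\sigma)|+|B(T,x_0+\sigma\xi)-H_*(\sigma)e|<\delta,
\qquad 0\le\sigma\le1 .
\end{equation}
\end{theorem}

We record some consequences.
\begin{itemize}
\item The stability theorem of \cite{WZ} has no analogue on $\T^3$, and the symmetry
in \cite{LLWX} cannot be dropped. Smallness in $H^s$, however large $s$ is, yields
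neither smallness in $L^\infty$, nor a uniform bound in a H\"older space, nor a
uniform positive lower bound on $\rho$.
\item Almost every $\bar B$ satisfies \eqref{dio}. Thus a field that is typical in
the sense of measure is stable, while a field that is typical in the sense of
category allows cavitation. In particular, $\mathcal G$ cannot be enlarged to a set
of positive measure.
\item Rational fields are dense. If the condition $\av{B_0}=\bar B$ is dropped, the
conclusion of Theorem \ref{thm1} therefore holds for \emph{every} $\bar B\in\R^3$.
\item For $\bar B=0$, arbitrarily small data generate fields whose strength is
arbitrarily close to $\sqrt{2(P(1)-P(0+))}$.
\end{itemize}
We also state what is not proved. The data depend on $\delta$, and the density is
positive on $[0,T]$. We do not decide whether these solutions are global or become
singular at a later time.

The closest earlier instability results that we know concern incompressible
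models. Beekie, Friedlander and Vicol \cite{BFV} used solutions independent of one
coordinate to obtain growth of the current in Moffatt's relaxation equations, and
we work in the same symmetry class. Dolce, Knobel and Zillinger \cite{DKZ} proved
inflation of the current near a sheared state. Short-time norm inflation in spaces
of borderline regularity, as in \cite{BGG}, is a different phenomenon, since our
data are small in spaces where \eqref{mhd} is well posed. For compressible fluids,
Bajer and Moffatt \cite{BM} described how a field that already changes sign
concentrates the density of a tenuous gas.

\subsection{The Mechanism and the Plan of the Proof}
Take $\bar B=\bar He_3$ and consider solutions independent of $x_3$. Every state
$(\rho,0,He_3)$ with $P(\rho)+\frac12H^2$ constant is an equilibrium. We start
from one that is nearly constant and add a horizontal field $\beta\ph(x_1)e_2$,
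where $\beta$ is tiny. The proof rests on four observations.

\begin{itemize}
\item The horizontal field links vertical field lines of different strengths. This
drives a vertical velocity of size $\beta$ for a time of order $\beta^{-2}$. The
vertical displacement is therefore $Z/\beta$, where $Z$ has a nonzero limit as
$\beta\to0$.

\item The resulting shear turns horizontal field into vertical field, as in the
$\Omega$-effect of dynamo theory \cite{Mof}. The powers of $\beta$ cancel, and the
flux per unit mass $S=H/\rho$ satisfies the exact Lagrangian identity
\[
S=S_\ini+\ph\,\p_2Z .
\]
The function $\ph$ may be large and may vary rapidly, because $\beta$ is chosen
last.

\item We make $\ph$ large only on a strip of width $\ell\ll1$. Such a strip hardly
affects $Z$, so we can prescribe the values that $S$ reaches inside it. The total
pressure $P(\rho)+\frac12\rho^2S^2$ stays almost uniform. Hence large $S$ forces
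$\rho$ to be small, and $S=-\bar H$ gives a reversed field.

\item The strip changes its volume by an arbitrarily large factor, so the problem
is not a small perturbation of a linear one. Its motion can nevertheless be
computed from an ordinary differential equation, because the traction is continuous
across it. The same principle underlies the theory of laminates \cite{CKV}. The
error is $O(\ell)$ in a norm built on $\ell\p_1$ and $\p_2$, while the embedding
into $L^\infty$ costs only $\ell^{-1/2}$.
\end{itemize}

The first step is impossible in two dimensions. There a perturbation that is
constant along $\bar B$ depends on one variable only, and a mean-zero solenoidal
field has no component in the direction of that variable.

To control the error for times of order $\beta^{-2}$ we use the damping of the
total pressure. Near constant states this damping is exploited in
\cite{WZ,DWZ,WuZhai,LLWX}. We need it near a layered state of large amplitude, and
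we obtain it by testing with a right inverse of the divergence, a familiar device
for the compressible Navier--Stokes equations \cite{Fe}.

Section \ref{pre} collects the local theory and two lemmas. Section \ref{lag}
derives the Lagrangian equations and solves their limit as $\beta\to0$. Section
\ref{strip} constructs the approximate solution, and Section \ref{est} estimates
the error. The theorems are proved in Section \ref{pp}.

\section{Preliminaries}\label{pre}

We use the standard local theory for hyperbolic--parabolic systems \cite{VK,Kaw} in
the following form. Smooth data with $\rho_0>0$ and $\na\cdot B_0=0$ generate a
unique smooth solution of \eqref{mhd} on a maximal interval $[0,T_{\max})$. It has
two further properties.
\begin{enumerate}
\item[(L1)] If $T_{\max}<\infty$, then
$\|(\rho,u,B)(t)\|_{H^4}+\|1/\rho(t)\|_{L^\infty}$ is unbounded on $[0,T_{\max})$.
\item[(L2)] Let $T<T_{\max}$. If a sequence of smooth data converges to the given
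data in $H^4$, then the corresponding solutions are eventually smooth on $[0,T]$,
and they converge to the given solution in $C([0,T];H^4)$.
\end{enumerate}

Let $\Lambda\subset\R^2$ be a lattice with a basis $(0,L_2)$, $(L_1,L')$, where
$L_1,L_2>0$. Every planar lattice has this form after a rotation. Set
$\T_\Lambda=\R^2/\Lambda$. Note that $L_1$-periodic functions of $y_1$ are
functions on $\T_\Lambda$. For $0<\ell\le1$ we define
\[
D^\alpha=(\ell\p_1)^{\alpha_1}\p_2^{\alpha_2},\qquad
\|f\|_j^2=\sum_{|\alpha|\le j}\|D^\alpha f\|_{L^2}^2,\qquad
|f|_j=\sum_{|\alpha|\le j}\|D^\alpha f\|_{L^\infty}.
\]
The first lemma gives the calculus of these norms. Its constants do not depend
on $\ell$.

\begin{lemma}\label{calc}
We have
\begin{equation}\label{alg}
|f|_2\le C\ell^{-1/2}\|f\|_4,\qquad
\|fg\|_4\le C|f|_4\|g\|_4,\qquad
\|fg\|_4\le C\ell^{-1/2}\|f\|_4\|g\|_4 .
\end{equation}
Let $\Phi$ be smooth near a compact set $\mathcal K$, and let $g$ take values in
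$\mathcal K$ with $|g|_4\le A$. There are $c,C>0$, depending only on $\Phi$,
$\mathcal K$, $A$ and $\Lambda$, such that
\begin{equation}\label{comp}
\|\Phi(g+f)-\Phi(g)\|_4\le C\|f\|_4
\qquad\text{whenever }\ \ell^{-1/2}\|f\|_4\le c .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the embedding $H^2\subset L^\infty$ on a unit square,
rescaled to rectangles of sides $\ell$ and $1$. The next two follow from the
Leibniz rule. For \eqref{comp}, write the difference as
$\int_0^1\Phi'(g+tf)f\,dt$ and apply $D^\alpha$ with $|\alpha|\le4$. Each resulting
term is a bounded function times a nonempty product of factors $D^\gamma f$ of
total order at most $4$. We estimate a factor of highest order in $L^2$. The others
have order at most $2$, so they are bounded by \eqref{alg}.
\end{proof}

The second lemma describes pressure balance. In terms of the specific volume
$J=1/\rho$ and of $S=H/\rho$, the total pressure is
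\[
Q(J,S)=P(1/J)+\frac{S^2}{2J^2}.
\]
We have $\p_JQ<0$, and $Q(\cdot,S)$ maps $(0,\infty)$ onto $(P(0+),\infty)$. Let
$\cJ(S,\cdot)$ be its inverse. Then $\cJ(S,p)$ is smooth and $\cJ_p<0$.

\begin{lemma}\label{bal}
For every $S\in C(\T_\Lambda)$ there is a unique number $\Pi[S]$ such that
\[
J^\sharp[S]:=\cJ(S,\Pi[S])\qquad\text{satisfies}\qquad\av{J^\sharp[S]}=1 .
\]
The map $S\mapsto\Pi[S]$ is smooth, and the derivative of $J^\sharp$ is
\begin{equation}\label{R}
\cR[S]f=\cJ_Sf-\frac{\cJ_p}{\av{\cJ_p}}\av{\cJ_Sf},
\end{equation}
with $\cJ_S,\cJ_p$ evaluated at $(S,\Pi[S])$. If $|S|,|S'|\le A$, then
\begin{equation}\label{PiLip}
P(1)\le\Pi[S]\le P(1)+\tfrac12A^2,\qquad
|\Pi[S]-\Pi[S']|\le C_A\|S-S'\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cJ(S,P(1)+\frac12S^2)=1$, the decreasing function $p\mapsto\av{\cJ(S,p)}$
is at least $1$ at $P(1)$ and at most $1$ at $P(1)+\frac12A^2$. This gives
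existence, uniqueness and the first bound. By the implicit function theorem, $\Pi$
is smooth with derivative $f\mapsto-\av{\cJ_Sf}/\av{\cJ_p}$. The remaining
assertions follow.
\end{proof}

\section{The Lagrangian system on the slow time scale}\label{lag}

This section specifies the data, rewrites \eqref{mhd}, and constructs the flow that
drives the strip. We take $\bar B=\bar He_3$. All functions are independent of
$x_3$ and $\Lambda$-periodic in $(x_1,x_2)$. From now on $\na$ and $\dv$ are
two-dimensional. We use $(\na v)_{ij}=\p_jv_i$, and $\dv$ acts on the rows of a
matrix.

\subsection{The data}
Fix $k\in\R^2$ with $k\cdot\Lambda\subset2\pi\mathbb Z$ and $k_2\ne0$. For $\eta>0$
put
\[
S_\ini(y)=\bar H+\eta\sin(k\cdot y),\qquad J_\ini=J^\sharp[S_\ini].
\]
The function $J_\ini$ depends only on $k\cdot y$ and has mean one. Hence there is a
unique $2\pi$-periodic $\psi$ of mean zero with $1+k_2\psi'(k\cdot y)=J_\ini(y)$.
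The map
\[
X_\ini(y)=y+\psi(k\cdot y)e_2
\]
is a diffeomorphism of $\T_\Lambda$ that preserves $y_1$. It satisfies
$\det\na X_\ini=J_\ini$ and $\p_2X_\ini=J_\ini e_2$. Given $\beta>0$ and a smooth
$L_1$-periodic function $\ph$ of mean zero, we define
\begin{equation}\label{data}
\rho_0\circ X_\ini=\frac1{J_\ini},\qquad
H_0\circ X_\ini=\frac{S_\ini}{J_\ini},\qquad u_0=0,\qquad
B_0=\beta\ph(x_1)e_2+H_0e_3 .
\end{equation}
These data are admissible, since $\av{\rho_0}=1$ and
$\av{H_0}=\av{S_\ini}=\bar H$. Because $\Pi[\bar H]=\bar\Pi$ and
$J^\sharp[\bar H]=1$, we have
\begin{equation}\label{eta0}
\Pi[S_\ini]\to\bar\Pi\quad\text{and}\quad
(\rho_0,H_0)\to(1,\bar H)\ \text{ in }C^\infty\qquad\text{as }\eta\to0 .
\end{equation}

\subsection{The equations}
By uniqueness, the solution has the translation symmetries of its data. Set
\[
\ep=\beta^2,\qquad \tau=\ep t,\qquad u=(\ep V,\beta W),\qquad B=(\beta b,H),
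\]
where $V$ and $b$ are horizontal. With $D_\tau=\p_\tau+V\cdot\na$, system
\eqref{mhd} becomes
\begin{equation}\label{eul}
\begin{cases}
D_\tau\rho=-\rho\dv V,\qquad
D_\tau(b/\rho)=(b/\rho)\cdot\na V,\qquad
D_\tau(H/\rho)=(b/\rho)\cdot\na W,\\
\ep\rho D_\tau W=\mu\Delta W+\dv(Hb),\\
\ep\rho D_\tau V=\dv\big(\bC[\na V]+b\otimes b-\frac12|b|^2I\big)
   -\ep^{-1}\na\big(P(\rho)+\frac12H^2\big).
\end{cases}
\end{equation}
Here $\kappa=\min\{\mu,\mu+\lambda\}$ and
\[
\bC[N]=\kappa N+(\mu-\kappa)(N-N^T)+(\mu+\lambda-\kappa)(\tr N)I .
\]
Indeed $\dv\bC[\na V]=\mu\Delta V+\lambda\na\dv V$. This form of the viscous term
is chosen because
\begin{equation}\label{C}
\bC[N]:N\ge\kappa|N|^2,\qquad
\bC[n\otimes n]\,n=(\mu+\lambda)n\quad\text{for }|n|=1 .
\end{equation}

Define $X$ and $Z$ by
\[
X_\tau=v:=V\circ X,\qquad Z_\tau=w:=W\circ X,\qquad X(0)=X_\ini,\qquad Z(0)=0,
\]
and put
\[
F=\na X,\qquad J=\det F,\qquad
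G=JF^{-T}=\begin{pmatrix}F_{22}&-F_{21}\\-F_{12}&F_{11}\end{pmatrix}.
\]
Then $\dv G=0$ and $J_\tau=G:\na v$. We keep the letters $\rho,b,H$ for the
compositions with $X$. At $\tau=0$ we have $b/\rho=\ph(y_1)\p_2X_\ini$, so the
first line of \eqref{eul} integrates to
\begin{equation}\label{frozen}
\rho=\frac1J,\qquad b=\frac{\ph\,Fe_2}{J},\qquad H=\frac SJ,\qquad
S=S_\ini+\ph\,\p_2Z .
\end{equation}

We measure the departure from pressure balance by the mean-zero function
\[
r=\ep^{-1}\big(J^\sharp[S]-J\big).
\]
Since $Q(J^\sharp[S],S)=\Pi[S]$, we have $Q(J,S)=\Pi[S]+\ep Kr$, where
\[
K=-\int_0^1\p_JQ\big(tJ+(1-t)J^\sharp[S],\,S\big)\,dt>0 .
\]
Finally, we introduce
\[
\bA[N]=\bC[NF^{-1}]\,G,\qquad \bM=\mu G^TF^{-T},\qquad
\Sigma=\ph\,b\otimes e_2-\tfrac12|b|^2G,
\]
and, for a scalar $q$, the fluxes
\begin{equation}\label{flux}
\cT=\bA[\na v]-qG+\Sigma,\qquad \cV=\bM\na w+\ph He_2 .
\end{equation}
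By \eqref{C}, $\bA[N]:N\ge\kappa J|NF^{-1}|^2$, and $\bM$ is positive definite.
Using $\dv G=0$ and $G^Tb=\ph e_2$, we obtain from \eqref{eul} the system
\begin{equation}\label{sys}
\begin{cases}
\ep w_\tau=\dv\cV,\\
\ep v_\tau=\dv\cT,\qquad q=Kr,\\
\ep r_\tau+G:\na v=\cR[S](\ph\,\p_2w).
\end{cases}
\end{equation}
The last equation is the time derivative of the definition of $r$. The functions
$v,w,r$ vanish at $\tau=0$ and have mean zero at all times.

\subsection{The driving flow}
We first solve the system with $\ep=0$ for the fixed function
\[
\ph^\circ(y_1)=\sin(2\pi y_1/L_1).
\]
Quantities computed from $X^\circ,Z^\circ,q^\circ$ and $\ph^\circ$ by the formulas
above carry the superscript $\circ$, and $\Pi^\circ(\tau)=\Pi[S^\circ(\tau)]$.

\begin{proposition}\label{drive}
Let $\eta>0$. There is a point $\bar y$ such that, for all sufficiently small
$\tau_0>0$, the problem
\begin{equation}\label{lim}
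\dv\cV^\circ=0,\qquad \dv\cT^\circ=0,\qquad J^\circ=J^\sharp[S^\circ],\qquad
(X^\circ,Z^\circ)|_{\tau=0}=(X_\ini,0)
\end{equation}
has a solution with $(X^\circ-y,Z^\circ)\in C^\infty([0,\tau_0];H^{13})$ and
$q^\circ\in C^\infty([0,\tau_0];H^{12})$. The functions $v^\circ,w^\circ$ have mean
zero, and
\begin{equation}\label{nondeg}
\p_2Z^\circ(\tau_0,\bar y)\ne0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $H^j_0$ denote the mean-zero functions in $H^j(\T_\Lambda)$. For $(X,Z)$ close
to $(X_\ini,0)$ in $H^{13}$, consider the operators
\begin{align*}
w&\mapsto\dv(\bM\na w), & H^{13}_0&\to H^{11}_0,\\
(v,q)&\mapsto\big(\dv(\bA[\na v]-qG),\ G:\na v\big),
   & H^{13}_0\times H^{12}_0&\to H^{11}_0\times H^{12}_0 .
\end{align*}
They depend smoothly on $X$ because $H^{12}$ is an algebra. At $X=X_\ini$, a smooth
change of variables turns them into the Laplace and Stokes operators with constant
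coefficients, so they are isomorphisms. They remain so nearby, and their inverses
depend smoothly on $X$.

Take $\ph=\ph^\circ$. Given $(X,Z)$, we solve $\dv\cV=0$ for $w$, and then
\[
\dv\cT=0,\qquad G:\na v=\cR[S](\ph^\circ\p_2w)
\]
for $(v,q)$. The last right-hand side has mean zero by \eqref{R}. This makes
$(X,Z)_\tau=(v,w)$ a smooth ordinary differential equation in $H^{13}$, and we let
$(X^\circ,Z^\circ)$ be its local solution. The functions $J^\circ$ and
$J^\sharp[S^\circ]$ have the same initial value and the same time derivative. This
proves \eqref{lim}.

Suppose that $\p_2w^\circ(0,\cdot)\equiv0$. Then $W=w^\circ(0)\circ X_\ini^{-1}$ is
independent of $x_2$, and it solves $-\mu\Delta W=\ph^\circ(x_1)\p_2H_0$. Hence
$\p_2^2H_0=0$, and $\p_2H_0=0$ by periodicity. Since $P(\rho_0)+\frac12H_0^2$ is
constant, also $\p_2\rho_0=0$. This gives $\p_2S_\ini=0$, which is false. So
$\p_2w^\circ(0,\bar y)\ne0$ for some $\bar y$, and \eqref{nondeg} holds for all
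small $\tau_0>0$.
\end{proof}

\section{An approximate solution with a thin strip}\label{strip}

Fix $\eta$, $\tau_0$ and the solution of Proposition \ref{drive}. Let
$\chi\in C_c^\infty((-R,R))$ have integral zero. No restriction is placed on $R$ or
on the size of $\chi$. For $|y_1-\bar y_1|\le L_1/2$ and small $\ell$ we set
\begin{equation}\label{phi}
\theta=\frac{y_1-\bar y_1}{\ell},\qquad \ph(y_1)=\ph^\circ(y_1)+\chi(\theta),
\end{equation}
and we extend $\ph$ periodically. In this section and the next we assume
\[
0<\ep\le\ell^2 .
\]
Constants, including those implicit in $\lesssim$, may depend on everything fixed
so far, but not on $\ell$ or $\ep$. We write $f=O(\ell^j)$ if
\[
\sup_{0\le\tau\le\tau_0}|\p_\tau^if(\tau)|_4\le C_i\,\ell^j
\qquad\text{for every }i\ge0 .
\]

The expected state of the fluid is given by the following functions of
$(\tau,y,\theta)$:
\begin{equation}\label{hat}
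\hat S=S^\circ+\chi(\theta)\,\p_2Z^\circ,\qquad \hat J=\cJ(\hat S,\Pi^\circ).
\end{equation}
They agree with $S^\circ$ and $J^\circ$ for $|\theta|\ge R$, and $\hat J$ is
bounded above and away from zero. When such a function appears in an identity on
$\T_\Lambda$, the value of $\theta$ from \eqref{phi} is substituted. In what
follows, the superscript $a$ marks quantities computed from $X^a,Z^a,r^a$ and
$\ph$, with $v^a=X^a_\tau$, $w^a=Z^a_\tau$ and $q^a=K^ar^a$.

\begin{proposition}\label{approx}
For small $\ell$ there are $X^a,Z^a,r^a$ on $[0,\tau_0]$ with $X^a(0)=X_\ini$ and
$Z^a(0)=0$ that have the following properties.
\begin{enumerate}
\item[(i)] $X^a(\tau)$ is a diffeomorphism of $\T_\Lambda$, and $J^a,K^a\ge c>0$.
The functions $F^a$, $S^a$, $K^a$, $v^a$, $w^a$, $\na v^a$, $\na w^a$, $r^a$ are
$O(1)$, and $v^a,w^a,r^a$ have mean zero.
\item[(ii)] $S^a=\hat S+O(\ell)$, $J^a=\hat J+O(\ell)$ and
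$G^ae_1=G^\circ e_1+O(\ell)$.
\item[(iii)] The equations \eqref{sys} hold approximately:
\begin{align*}
\ep w^a_\tau-\dv\cV^a&=\dv O(\ell)+O(\ell),\\
\ep v^a_\tau-\dv\cT^a&=\dv O(\ell)+O(\ell),\\
\ep r^a_\tau+G^a:\na v^a-\cR[S^a](\ph\,\p_2w^a)&=O(\ell).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The motion inside the strip.}
We call $f(\tau,y,\theta)$ a \emph{profile} if it is smooth in $(\tau,\theta)$ with
values in $C^{8}(\T_\Lambda)$ and vanishes for $|\theta|\ge R$. The functions
constructed in this step are $C^{10}$ in $y$, because $H^{12}\subset C^{10}$. Put
\[
g=G^\circ e_1,\quad n=\frac g{|g|},\quad
M=F^\circ_\tau(F^\circ)^{-1},\quad \omega=(F^\circ)^{-T}\na w^\circ,\quad
\Gamma=\p_\tau\log\frac{\hat J}{J^\circ}.
\]
Thus $M$ and $\omega$ are the Eulerian gradients of the driving velocities, and
$n\perp F^\circ e_2$ is the normal to the strip. Define $\hat F(\tau,y,\theta)$ by
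the linear equation
\begin{equation}\label{Fhat}
\hat F_\tau=(M+\Gamma\,n\otimes n)\hat F,\qquad \hat F(0)=\na X_\ini .
\end{equation}
Since $\tr M=\p_\tau\log J^\circ$ and $\hat J(0)=J_\ini$, Liouville's formula gives
$\det\hat F=\hat J$. Since $n\cdot F^\circ e_2=0$, uniqueness gives
$\hat Fe_2=F^\circ e_2$. Also $\Gamma=0$ for $|\theta|\ge R$. Consequently
\[
\hat F=F^\circ+d\otimes e_1,\qquad \hat Ge_1=g,
\]
where $\hat G=\hat J\hat F^{-T}$ and $d$ is a profile with $d(0)=0$. Define a
profile $z$ by $z_\tau=d\cdot\omega$ and $z(0)=0$. Then
\begin{equation}\label{z}
\na w^\circ+z_\tau e_1=\hat F^T\omega .
\end{equation}

\textbf{Step 2: Continuity of the traction.}
Let $\hat\ph=\ph^\circ+\chi(\theta)$ and $\hat b=\hat\ph\hat Fe_2/\hat J$, and set
\begin{align*}
\hat q&=q^\circ+(\mu+\lambda)\Gamma-\tfrac12\big(|\hat b|^2-|b^\circ|^2\big),\\
\hat\cT&=\bC[M+\Gamma\,n\otimes n]\,\hat G
   -\big(\hat q+\tfrac12|\hat b|^2\big)\hat G+\hat\ph\,\hat b\otimes e_2,\\
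\hat\cV&=\mu\hat G^T\omega+\hat\ph\,(\hat S/\hat J)\,e_2 .
\end{align*}
These are the fluxes \eqref{flux} evaluated at $F=\hat F$, $\na v=\hat F_\tau$,
$\na w=\hat F^T\omega$, $S=\hat S$ and $q=\hat q$. From \eqref{C} and
$\hat Ge_1=g$ we find
\[
\hat\cT e_1=\bC[M]g-\big(q^\circ+\tfrac12|b^\circ|^2\big)g=\cT^\circ e_1,\qquad
\hat\cV\cdot e_1=\mu\,g\cdot\omega=\cV^\circ\cdot e_1 .
\]
Hence there are a vector profile $m$ and a scalar profile $m'$ with
\begin{equation}\label{jump}
\hat\cT=\cT^\circ+m\otimes e_2,\qquad \hat\cV=\cV^\circ+m'e_2 .
\end{equation}

\textbf{Step 3: Definition of the approximate solution.}
Let $\chi_0(y_1)$ be a smooth cutoff, supported in $|y_1-\bar y_1|<L_1/2$ and equal
to $1$ for $|y_1-\bar y_1|\le L_1/4$. For a profile $f$, let $\cI f$ be the
function
\[
\ell\,\chi_0(y_1)\int_{-\infty}^{(y_1-\bar y_1)/\ell}f(\tau,y,\theta')\,d\theta'
\]
on $\T_\Lambda$, minus its mean. The operator $\cI$ commutes with $\p_\tau$. If
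$R\ell\le L_1/4$, direct differentiation shows that
\begin{equation}\label{I}
\cI f=O(\ell),\qquad \p_2\cI f=O(\ell),\qquad \p_1\cI f=f+O(\ell).
\end{equation}
We define
\[
X^a=X^\circ+\cI d,\qquad Z^a=Z^\circ+\cI z .
\]
By \eqref{z} and \eqref{I},
\begin{equation}\label{close}
F^a=\hat F+O(\ell),\quad \na v^a=\hat F_\tau+O(\ell),\quad
\na w^a=\hat F^T\omega+O(\ell),\quad S^a=\hat S+O(\ell).
\end{equation}
This proves (ii), and $J^a\ge c$ for small $\ell$. The map $X^a(\tau)$ is a local
diffeomorphism homotopic to the identity, hence a diffeomorphism.

The functions $\hat J$ and $J^\circ$ differ only on a set of measure at most
$C\ell$. Therefore $\av{\cJ(S^a,\Pi^\circ)}=1+O(\ell)$. For $p$ in a compact set,
all derivatives of $(\tau,p)\mapsto\av{\cJ(S^a(\tau),p)}$ are bounded uniformly in
$\ell$, and the derivative in $p$ is at most $-c$. It follows that
\begin{equation}\label{Jsharp}
\Pi[S^a]=\Pi^\circ+O(\ell),\qquad J^\sharp[S^a]=\hat J+O(\ell)=J^a+O(\ell).
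\end{equation}
In particular $K^a=O(1)$ and $K^a\ge c$. We complete the definition by
\[
r^a=\frac{\hat q+c_0(\tau)}{K^a},\qquad
c_0=-\frac{\av{\hat q/K^a}}{\av{1/K^a}} .
\]
Now (i) holds.

\textbf{Step 4: The residuals.}
The terms $\ep v^a_\tau$, $\ep w^a_\tau$ and $\ep r^a_\tau$ are $O(\ell^2)$. The
rest of the third residual equals $\p_\tau(J^a-J^\sharp[S^a])$, which is $O(\ell)$
by \eqref{Jsharp}. By \eqref{close},
\[
\cT^a=\hat\cT-c_0G^a+O(\ell),\qquad \cV^a=\hat\cV+O(\ell).
\]
We have $\dv(c_0G^a)=0$. Finally, \eqref{lim}, \eqref{jump} and \eqref{I} give
\[
\dv\hat\cT=\p_2m=\p_1\cI(\p_2m)+O(\ell)=\dv O(\ell)+O(\ell),
\]
and the same computation applies to $\hat\cV$. This proves (iii).
\end{proof}

\section{Uniform estimates for the error}\label{est}

This section shows that the true solution follows the approximate one up to time
$\tau_0$. The first proposition concerns the linear system
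\begin{equation}\label{lin}
\begin{cases}
\ep w_\tau-\dv(\bM^a\na w)=\dv f_1+h_1,\\
\ep v_\tau-\dv\big(\bA^a[\na v]-K^ar\,G^a\big)=\dv f_2+h_2,\\
\ep r_\tau+G^a:\na v=f_3 .
\end{cases}
\end{equation}

\begin{proposition}\label{linear}
Let $\ell$ be small, and let $v,w,r$ be mean-zero functions that solve \eqref{lin}
on $[0,\tau]$, where $\tau\le\tau_0$. Then
\begin{align}
\ep\|w(\tau)\|_4^2+\int_0^\tau\|\na w\|_4^2
 &\lesssim\ep\|w(0)\|_4^2+\int_0^\tau\|(f_1,h_1)\|_4^2,\label{linw}\\
\ep\|(v,r)(\tau)\|_4^2+\int_0^\tau\|(\na v,r)\|_4^2
 &\lesssim\ep\|(v,r)(0)\|_4^2+\int_0^\tau\|(f_2,h_2,f_3)\|_4^2 .\label{linv}
\end{align}
\end{proposition}

The second proposition is the nonlinear statement.

\begin{proposition}\label{nonlinear}
There is $\ell_0>0$ such that the following holds for $0<\ell\le\ell_0$ and
$0<\beta\le\ell$. The solution of \eqref{mhd} with the data \eqref{data},
\eqref{phi} is smooth for $0\le t\le\tau_0/\beta^2$. On this interval we have the
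pointwise bound
\begin{equation}\label{final}
|S-\hat S|+|J-\hat J|+|Ge_1-G^\circ e_1|+|u|\lesssim\ell^{1/2},
\end{equation}
together with $|F|+|F^{-1}|+|b|\lesssim1$.
\end{proposition}

We prove the two propositions in turn.

\begin{proof}[Proof of Proposition \ref{linear}]
We first prove the estimates with $\|\cdot\|_0$ in place of $\|\cdot\|_4$. For
\eqref{linw} it suffices to multiply by $w$ and use the uniform positivity of
$\bM^a$ and Poincar\'e's inequality.

For \eqref{linv}, put $\Theta=\|(f_2,h_2,f_3)\|_0$. Multiply the second equation by
$v$ and the third by $K^ar$. The terms $\int K^ar\,G^a:\na v$ cancel, and we obtain
\begin{equation}\label{e1}
\frac\ep2\frac d{d\tau}\int\big(|v|^2+K^ar^2\big)+c\|\na v\|_0^2
\le C\Theta\big(\|\na v\|_0+\|r\|_0\big)+C\ep\|r\|_0^2 .
\end{equation}

To recover $\|r\|_0^2$ we solve $G^a:\na\zeta=r$. We do this in the Eulerian
variables of $X^a$, so that no derivative of $F^a$ appears. Let $Y=(X^a)^{-1}$ and
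\[
\check r=(r/J^a)\circ Y,\qquad V^a=v^a\circ Y,\qquad
\zeta=(\na\Delta^{-1}\check r)\circ X^a .
\]
The function $\check r$ has mean zero. Since $F^a$ and $1/J^a$ are bounded,
\begin{equation}\label{zeta}
G^a:\na\zeta=r,\qquad \|\zeta\|_0+\|\na\zeta\|_0\lesssim\|r\|_0 .
\end{equation}
Moreover $\check r_\tau+\dv(\check rV^a)=(r_\tau/J^a)\circ Y$, and therefore
\[
\zeta_\tau\circ Y=\na\Delta^{-1}\big((r_\tau/J^a)\circ Y\big)
-\na\Delta^{-1}\dv(\check rV^a)+V^a\cdot\na\,\na\Delta^{-1}\check r .
\]
As $V^a$ is bounded, the third equation of \eqref{lin} gives
\begin{equation}\label{zetat}
\ep\|\zeta_\tau\|_0\lesssim\ep\|r_\tau\|_0+\ep\|r\|_0
\lesssim\|\na v\|_0+\Theta+\ep\|r\|_0 .
\end{equation}
Testing the second equation with $\zeta$ yields
\[
\int K^ar^2=\ep\frac d{d\tau}\int v\cdot\zeta-\ep\int v\cdot\zeta_\tau
+\int\big(\bA^a[\na v]+f_2\big):\na\zeta-\int h_2\cdot\zeta .
\]
By \eqref{zeta}, \eqref{zetat} and the inequalities of Poincar\'e and Young,
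\begin{equation}\label{e2}
-\ep\frac d{d\tau}\int v\cdot\zeta+c\|r\|_0^2
\le C\big(\|\na v\|_0^2+\Theta^2\big).
\end{equation}
We add $c_1$ times \eqref{e2} to \eqref{e1}, where $c_1>0$ is small and independent
of $\ell$ and $\ep$. The functional
$\int(\frac12|v|^2+\frac12K^ar^2-c_1v\cdot\zeta)$ is comparable to $\|(v,r)\|_0^2$.
The term $C\ep\|r\|_0^2$ is absorbed because $\ep\le\ell^2$ is small. Integration
in time gives \eqref{linv} at order zero.

For higher orders, note that $D^\alpha$ commutes with $\na$, $\dv$ and $\p_\tau$.
Thus $D^\alpha(v,w,r)$ has mean zero and solves \eqref{lin}, with $D^\alpha h_i$ in
place of $h_i$ and with $f_1,f_2,f_3$ replaced by
\begin{gather*}
D^\alpha f_1+[D^\alpha,\bM^a]\na w,\qquad
D^\alpha f_2+[D^\alpha,\bA^a]\na v-[D^\alpha,K^aG^a]r,\\
D^\alpha f_3-[D^\alpha,G^a]:\na v .
\end{gather*}
The coefficients are $O(1)$. Hence the first commutator is bounded in $L^2$ by
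$C\|\na w\|_{|\alpha|-1}$, and the others by $C\|(\na v,r)\|_{|\alpha|-1}$.
Induction on $|\alpha|\le4$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlinear}]
We work at times $\tau\le\tau_0$ with $\tau<\ep T_{\max}$. A tilde denotes the
difference between an exact quantity and its approximation, for instance
$\tilde v=v-v^a$. Define
\[
\cD(\tau)=\|(\na\tilde v,\na\tilde w,\tilde r)(\tau)\|_4,\qquad
\cE(\tau)=\int_0^\tau\cD^2 .
\]
We make the bootstrap assumption
\begin{equation}\label{ansatz}
\cE(\tau)\le\ell^{3/2}.
\end{equation}
The differences $\tilde X$ and $\tilde Z$ vanish initially,
$\tilde S=\ph\,\p_2\tilde Z$, and $|\ph|_4\lesssim1$. Hence
\begin{equation}\label{FS}
\|(\tilde F,\tilde S)\|_4\lesssim\cE^{1/2},\qquad
\ell^{-1/2}\cE^{1/2}\le\ell^{1/4}.
\end{equation}
In particular $S$ is uniformly bounded, and \eqref{PiLip} gives
$|\Pi[S]-\Pi[S^a]|\lesssim\cE^{1/2}$.

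Each of $\bA$, $\bM$, $G$, $KG$, $\Sigma$, $H$, $\cJ_S$ and $\cJ_p$ is a smooth
function $\Phi$ of $(\ph,F,S,\Pi[S])$. For small $\ell$, Lemma \ref{calc} therefore
gives $\|\Phi-\Phi^a\|_4\lesssim\cE^{1/2}$. Let $U$ be one of $\na v$, $\na w$ and
$r$. Splitting $U=U^a+\tilde U$ and using \eqref{alg}, we get
\begin{equation}\label{prod}
\|(\Phi-\Phi^a)U\|_4\lesssim\cE^{1/2}\big(1+\ell^{-1/2}\cD\big)
\le\cE^{1/2}+\ell^{1/4}\cD .
\end{equation}
By \eqref{R}, the same bound holds for $(\cR[S]-\cR[S^a])(\ph\,\p_2w)$.

Subtracting Proposition \ref{approx}(iii) from \eqref{sys}, we see that the
mean-zero functions $\tilde v,\tilde w,\tilde r$ solve \eqref{lin} with
$h_1,h_2=O(\ell)$ and
\begin{align*}
f_1&=(\bM-\bM^a)\na w+\ph(H-H^a)e_2+O(\ell),\\
f_2&=(\bA-\bA^a)[\na v]-(KG-K^aG^a)r+\Sigma-\Sigma^a+O(\ell),\\
f_3&=\cR[S^a](\ph\,\p_2\tilde w)+(\cR[S]-\cR[S^a])(\ph\,\p_2w)
      -(G-G^a):\na v+O(\ell).
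\end{align*}
Therefore
\begin{align*}
\|(f_1,f_2,h_1,h_2)\|_4&\lesssim\ell+\cE^{1/2}+\ell^{1/4}\cD,\\
\|f_3\|_4&\lesssim\|\na\tilde w\|_4+\ell+\cE^{1/2}+\ell^{1/4}\cD .
\end{align*}
At $\tau=0$ we have $(\tilde v,\tilde w,\tilde r)=-(v^a,w^a,r^a)$, so the initial
terms in Proposition \ref{linear} are at most $C\ep\le C\ell^2$. We apply
\eqref{linw} first, and use the result to bound the term $\|\na\tilde w\|_4$ when
applying \eqref{linv}. This gives
\[
\ep\|(\tilde v,\tilde w,\tilde r)(\tau)\|_4^2+\cE(\tau)
\lesssim\ell^2+\int_0^\tau\cE+\ell^{1/2}\cE(\tau).
\]
For small $\ell$ the last term is absorbed, and Gr\"onwall's inequality yields
\begin{equation}\label{improved}
\ep\|(\tilde v,\tilde w,\tilde r)(\tau)\|_4^2+\cE(\tau)\le C\ell^2 .
\end{equation}
If $C\ell_0^{1/2}\le\frac12$, this improves \eqref{ansatz}. By continuity,
\eqref{improved} holds at all the times considered.

Now \eqref{alg} and \eqref{FS} give $|\tilde F|+|\tilde S|\lesssim\ell^{1/2}$
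pointwise, and \eqref{improved} gives
$\beta(|\tilde v|+|\tilde w|)\lesssim\ell^{1/2}$. Since
$u\circ X=(\beta^2v,\beta w)$, the stated pointwise bounds follow from Proposition
\ref{approx}.

It remains to check the lifespan. For fixed $\ell$ and $\beta$, the functions
$F,S,v,w$ are bounded in $H^4(\T_\Lambda)$, and $J$ is bounded away from zero. By
\eqref{frozen} and the chain rule, $(\rho,u,B)$ is bounded in $H^4$ in Eulerian
variables, and $1/\rho$ is bounded. Property (L1) then implies
$T_{\max}>\tau_0/\beta^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{pp}

We now choose the parameters, in the order $\Lambda$, $\eta$, $\tau_0$, $\chi$,
$\ell$, $\beta$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $e$ is parallel to an integer vector, the orthogonal projection of
$(2\pi\mathbb Z)^3$ onto $e^\perp$ is a planar lattice. Let $\Lambda$ be this
lattice divided by an integer so large that every point of $e^\perp$ is at distance
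less than $\delta$ from $\Lambda$. System \eqref{mhd} is invariant under rotations.
We choose orthonormal coordinates in which $e=e_3$ and $\Lambda$ has the form used
in Section \ref{pre}. A function on $\T_\Lambda$ then defines a function on $\T^3$
with the same mean. Such a function is invariant under $\Lambda+\R e_3$, so it
suffices to prove \eqref{profile} for one point $x_0$.

We first express the target in a mass coordinate. Let
$\theta_*(\sigma)=\int_0^\sigma\rho_*$, and choose $S_*\in C_c^\infty(\R)$ with
\[
S_*(\theta_*(\sigma))=H_*(\sigma)/\rho_*(\sigma),\qquad 0\le\sigma\le1 .
\]
For $p$ near $\bar\Pi$, define $\theta_p,\rho_p,H_p$ on $[0,1]$ by
\begin{equation}\label{ode}
\theta_p'=\rho_p=\frac1{\cJ(S_*(\theta_p),p)},\qquad \theta_p(0)=0,\qquad
H_p=\rho_p\,S_*(\theta_p).
\end{equation}
The hypothesis on $(\rho_*,H_*)$ says that $p=\bar\Pi$ gives
$(\theta_*,\rho_*,H_*)$. By continuous dependence there is
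$\delta_1\in(0,\delta/2)$ such that $|p-\bar\Pi|\le\delta_1$ implies
\begin{equation}\label{pclose}
|\theta_p-\theta_*|\le\tfrac12,\qquad
|\rho_p-\rho_*|+|H_p-H_*|\le\tfrac\delta2\qquad\text{on }[0,1].
\end{equation}

By \eqref{eta0} we can fix $\eta>0$ so that
\[
\|\rho_0-1\|_{H^s(\T^3)}+\|H_0-\bar H\|_{H^s(\T^3)}<\tfrac\delta2,\qquad
|\Pi[S_\ini]-\bar\Pi|<\delta_1 .
\]
Next we fix $\tau_0$ in Proposition \ref{drive} so small that
$|\Pi^\circ-\bar\Pi|\le\delta_1$ on $[0,\tau_0]$, and we set $p=\Pi^\circ(\tau_0)$.
In view of \eqref{nondeg}, there is $\chi\in C_c^\infty(\R)$ of integral zero with
\[
\chi(\theta)=\frac{S_*(\theta)-S^\circ(\tau_0,\bar y)}{\p_2Z^\circ(\tau_0,\bar y)}
\qquad\text{for }-1\le\theta\le\theta_*(1)+1 .
\]
On this interval, \eqref{hat} becomes
\begin{equation}\label{hit}
\hat S(\tau_0,\bar y,\theta)=S_*(\theta),\qquad
\hat J(\tau_0,\bar y,\theta)=\cJ(S_*(\theta),p).
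\end{equation}
For each small $\ell$ we choose $\beta\in(0,\ell]$ with
$\beta\|\ph\|_{H^s(\T^3)}<\delta/2$. The data \eqref{data} then satisfy
\eqref{small}. By Proposition \ref{nonlinear}, the solution is smooth up to
$T=\tau_0/\beta^2$. Since $Q(\hat J,\hat S)=\Pi^\circ$ and $|\beta b|\lesssim\ell$,
the bound \eqref{final} implies \eqref{quiet} for small $\ell$.

It remains to read off the profile at $\tau=\tau_0$. Put
\[
\bar g=G^\circ(\tau_0,\bar y)e_1,\qquad x_0=X(\tau_0,\bar y),\qquad
\xi=\frac{\ell\,\bar g}{|\bar g|^2}.
\]
Let $y(\sigma)$ be the curve starting at $\bar y$ with
$X(\tau_0,y(\sigma))=x_0+\sigma\xi$. Then $y'=F^{-1}\xi$, and so
$|y(\sigma)-\bar y|\lesssim\ell$ on $[0,1]$. The function
$\theta(\sigma)=(y_1(\sigma)-\bar y_1)/\ell$ satisfies
\[
\theta'=\frac{e_1\cdot F^{-1}\bar g}{|\bar g|^2}
=\frac{Ge_1\cdot\bar g}{J\,|\bar g|^2}.
\]
The functions $\hat S$, $\hat J$ and $G^\circ$ are Lipschitz in $y$ for fixed
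$\theta$, uniformly in $\theta$. Hence \eqref{final} gives, along the curve,
\[
\Big|\theta'-\frac1{\hat J(\tau_0,\bar y,\theta)}\Big|
+|J-\hat J(\tau_0,\bar y,\theta)|+|S-\hat S(\tau_0,\bar y,\theta)|
\lesssim\ell^{1/2}.
\]
By \eqref{ode}, \eqref{pclose} and \eqref{hit}, we have
$\theta_p'=1/\hat J(\tau_0,\bar y,\theta_p)$. Gr\"onwall's inequality yields
$|\theta-\theta_p|\lesssim\ell^{1/2}$. Together with \eqref{frozen}, this gives
\[
|\rho(T,x_0+\sigma\xi)-\rho_p(\sigma)|+|B(T,x_0+\sigma\xi)-H_p(\sigma)e_3|
\lesssim\ell^{1/2}.
\]
For small $\ell$ we have $|\xi|<\delta$, and \eqref{profile} follows from
\eqref{pclose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $\bar B=\bar He$ be rational; if $\bar B=0$, take $e=e_3$. The smooth
curve
\[
S\longmapsto\Big(\frac1{\cJ(S,\bar\Pi)},\ \frac S{\cJ(S,\bar\Pi)}\Big),
\qquad S\in\R,
\]
consists of pairs $(\rho,H)$ with $P(\rho)+\frac12H^2=\bar\Pi$. At $S=-\bar H$ it
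passes through $(1,-\bar H)$. Its first component is at most $\sqrt{2\bar\Pi}/|S|$.
Let $(\rho_*,H_*)$ be an arc of this curve from $(1,-\bar H)$ to a point with
$\rho<\delta/2$. Theorem \ref{thm2}, applied with $\delta/2$, gives \eqref{small},
\eqref{cav} and \eqref{quiet}.

For $j\ge1$ let $\mathcal O_j$ be the set of $\bar B\in\R^3$ for which the
conclusion holds with $s=j$ and $\delta=1/j$. We have just shown that
$\mathcal O_j$ contains all rational fields, so it is dense.

We claim that it is open. Let $\bar B\in\mathcal O_j$, with data $(\rho_0,0,B_0)$
and time $T$. For $\bar B'$ near $\bar B$, the data $(\rho_0,0,B_0+\bar B'-\bar B)$
are admissible for $\bar B'$ and satisfy \eqref{small}. By (L2), their solutions
are smooth on $[0,T]$ and converge uniformly to the original one as
$\bar B'\to\bar B$. By compactness of $\T^3$, finitely many points $x,x'$ suffice
in \eqref{cav}. All the inequalities are strict, so $\bar B'\in\mathcal O_j$ when
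$\bar B'$ is close to $\bar B$.

By Baire's theorem, $\mathcal G=\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set.
It contains every rational field and has the required property.
\end{proof}

\end{document}
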